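\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the oriented discrepancy version of Dirac's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Dirac's theorem, every graph $G$ on $n\ge3$ vertices with $\delta(G)\ge n/2$ is Hamiltonian. Gishboliner, Krivelevich and Michaeli conjectured, and Freschi and Lo proved, that however the edges of such a graph are oriented, some Hamilton cycle has at least $\delta(G)$ edges pointing the same way.

We give a much shorter proof of this result. It consists of one double count and one exchange lemma, and it quotes only Dirac's theorem.
\end{abstract}

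\maketitle

\section{Introduction}

Dirac's theorem~\cite{Dirac} says that every graph on $n\ge3$ vertices with minimum degree at least $n/2$ has a Hamilton cycle. In \emph{graph discrepancy}, the edges of the host graph carry labels, and one looks for a subgraph on which the labels are unbalanced. For instance, Balogh, Csaba, Jing and Pluh\'ar~\cite{BCJP} showed that $3n/4$ is the asymptotic minimum degree threshold above which every $2$-edge-colouring yields a Hamilton cycle with a linear surplus of one colour.

Gishboliner, Krivelevich and Michaeli~\cite{GKM} asked what happens when colours are replaced by orientations. Let $G$ be an oriented graph. Degrees, neighbours, paths and cycles will always be those of the underlying undirected graph, and every path or cycle $F$ comes with a direction of traversal. An edge of $F$ is \emph{forward} if its orientation agrees with this direction, and \emph{backward} otherwise. We write $\sigma^+(F)$ and $\sigma^-(F)$ for the numbers of edges of the two kinds, and $\sigma_{\max}(F)$ for the larger of these numbers. Reversing the traversal interchanges $\sigma^+(F)$ and $\sigma^-(F)$.

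It was shown in~\cite{GKM} that, for $k\ge0$ and $n\ge 30+4(k-1)$, minimum degree at least $(n+8k)/2$ forces a Hamilton cycle $C$ with $\sigma_{\max}(C)\ge(n+k)/2$. The same paper conjectured the following exact statement, which Freschi and Lo~\cite{FL} then proved.

\begin{theorem}[\cite{FL}]\label{thm:main}
Every oriented graph $G$ with $n\ge3$ vertices and $\delta(G)\ge n/2$ has a Hamilton cycle $C$ satisfying $\sigma_{\max}(C)\ge\delta(G)$.
\end{theorem}

A construction from~\cite{GKM} shows that the bound cannot be improved. For $n/2\le d<n$, delete from $K_n$ all edges inside a set $B$ of $n-d$ vertices, and choose an orientation in which every vertex of $B$ is a source. The minimum degree is $d$. On any Hamilton cycle, each vertex of $B$ meets one forward and one backward edge, so at most $n-|B|=d$ edges point the same way.

Later work has considered Ore-type conditions~\cite{AGGLSYZ,CCWWY} and digraphs with independence number two~\cite{GGGHVY}. These results do not recover the exact bound of Theorem~\ref{thm:main} in general, and the proof in~\cite{FL} is the only earlier proof that we know of.

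In this paper we give a short proof of Theorem~\ref{thm:main}. We keep the framework of Freschi and Lo: use induction on $n$, take an optimal cycle on $n-1$ vertices, reroute it through the missing vertex $w$, and put back the path that the rerouting cuts out. Both main parts of their argument are replaced.

First, they decompose the cycle according to its runs of backward edges and, in five claims, track the orientations of the edges at $w$ from one run to the next. We instead add up the effects of all the reroutings, and the orientations at $w$ cancel; see~\eqref{eqn:sum}. A related average, over the ways of inserting vertices into a path to which they are completely joined, appears in the work of Ai et al.~\cite[Lemma~2.1]{AGGLSYZ}.

Second, their lemma for merging a path with a cycle~\cite[Lemma~2.1]{FL} needs separate arguments for short paths and three further constructions for long ones. Our Lemma~\ref{lem:exchange} allows the path to have any orientation and allows one vertex to be left over. In this form it can be proved by repeating a single exchange, of a kind familiar from longest cycle arguments. The count that locates the exchange is essentially the one used in~\cite{FL}.

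\subsection{Notation}

We write $N(v)$ for the set of neighbours of a vertex $v$, and $|F|$ for the number of vertices of a path or cycle $F$. A \emph{segment} of a cycle is a subpath traversed in the direction of the cycle. Its \emph{interior} is the (possibly empty) path left after deleting its two ends. We put $[d]:=\{1,\dots,d\}$.

\section{Proof of Theorem~\ref{thm:main}}

We begin with an outline. Suppose that a cycle $C$ covers every vertex except $w$. The neighbours of $w$ cut $C$ into segments, and any one segment can be replaced by a two-edge detour through $w$. If no detour increases the number of forward edges, then a double count shows that inserting $w$ between any two of its neighbours that are consecutive on $C$ gives the cycle we want. If some detour does increase it, then the bypassed segment has at most one forward edge. Its interior, read in reverse, is therefore almost entirely forward, and the next lemma puts back all but at most one of its vertices without losing the gain.

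\begin{lemma}\label{lem:exchange}
Suppose that $G$ is an $n$-vertex oriented graph with $\delta(G)\ge n/2+1$, and that $V(G)$ is partitioned into a cycle $C$ and a path $P$ with $2\le|P|\le n/2$. Then $G$ has a cycle $C^*$ on at least $n-1$ vertices with
\[
\sigma^+(C^*)\ge\sigma^+(C)+\sigma^+(P)-\max\{1,|P|-2\}.
\]
\end{lemma}

\begin{proof}
We use induction on $s:=|P|$. Let $P$ run from $x$ to $y$, and write $C=v_0v_1\dots v_{n-s-1}v_0$, with indices modulo $n-s$. Each of the sets of residues
\[
X:=\{i:v_i\in N(x)\}\qquad\text{and}\qquad Y:=\{i:v_i\in N(y)\}
\]
has size at least $\delta(G)-(s-1)\ge n/2-s+2\ge2$. Let $k$ be the least positive integer such that $i\in X$ and $i+k\in Y$ for some $i$. Then $k<n-s$, and after shifting the indices we have $0\in X$ and $k\in Y$.

If $k\ge2$, then the sets $X+1$, $Y$ and $\{2,\dots,k-1\}$ are pairwise disjoint, by the minimality of $k$. Hence
\[
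n-s\ge2(n/2-s+2)+(k-2),
\]
that is, $k\le s-2$. So we always have $k\le\max\{1,s-2\}$, and it suffices to find a cycle $C^*$ on at least $n-1$ vertices with
\begin{equation}\label{eqn:goal}
\sigma^+(C^*)\ge\sigma^+(C)+\sigma^+(P)-k.
\end{equation}

Exchange $P$ with the interior $Q$ of the segment $v_0v_1\dots v_k$, to obtain the cycle
\[
C':=v_0\,P\,v_kv_{k+1}\dots v_{n-s-1}v_0.
\]
It misses only the $k-1$ vertices of $Q$. It traverses $P$, and all but $k$ edges of $C$, in their original directions. Thus if $k\le2$, we can take $C^*:=C'$. This includes the base case $s=2$.

If $k\ge3$, then $2\le|Q|=k-1<s$, so the induction hypothesis applies to $C'$ and $Q$. Between them, $C'$ and $Q$ traverse all edges of $C$ and $P$ in their original directions, except for the first and last edges of $v_0v_1\dots v_k$. We obtain a cycle $C^*$ on at least $n-1$ vertices with
\[
\sigma^+(C^*)\ge\sigma^+(C')+\sigma^+(Q)-\max\{1,k-3\}
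\ge\bigl(\sigma^+(C)+\sigma^+(P)-2\bigr)-(k-2),
\]
which is~\eqref{eqn:goal}.
\end{proof}

With the lemma in hand, we turn to the theorem.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
Put $\delta:=\delta(G)$ and use induction on $n$. If $\delta<n/2+1$, then $\delta=\lceil n/2\rceil$, and any Hamilton cycle given by Dirac's theorem will do. This covers $n=3$, so assume that $n\ge4$ and $\delta\ge n/2+1$.

Among all cycles of $G$ on exactly $n-1$ vertices, traversed in either direction, choose $C$ with $\sigma^+(C)$ as large as possible. Deleting a vertex from $G$ leaves minimum degree at least $\delta-1\ge(n-1)/2$. So, by the induction hypothesis, $C$ exists and
\begin{equation}\label{eqn:start}
\sigma^+(C)\ge\delta-1.
\end{equation}

Let $w$ be the vertex outside $C$. List its neighbours as $u_1,\dots,u_d$ in their order along $C$, where $d\ge\delta$, and put $u_{d+1}:=u_1$. For $i\in[d]$, let $S_i$ be the segment of $C$ from $u_i$ to $u_{i+1}$, and let $C_i$ be the cycle obtained from $C$ by replacing $S_i$ with the detour $u_iwu_{i+1}$. The \emph{gain} of this detour is
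\[
g_i:=\sigma^+(C_i)-\sigma^+(C)=\sigma^+(u_iwu_{i+1})-\sigma^+(S_i).
\]
Each of the $d$ edges at $w$ lies in two detours, which traverse it in opposite directions, so it is forward in exactly one of them. The segments $S_i$ partition the edges of $C$. Therefore
\begin{equation}\label{eqn:sum}
\sum_{i\in[d]}g_i=d-\sigma^+(C).
\end{equation}

\smallskip
\noindent\emph{Case 1: $g_i\le0$ for all $i\in[d]$.}
The $d$ segments have $n-1<2d$ edges in total, so some $S_j$ is a single edge. Then $C_j$ is a Hamilton cycle, and by~\eqref{eqn:sum},
\[
\sigma^+(C_j)=\sigma^+(C)+g_j\ge\sigma^+(C)+\sum_{i\in[d]}g_i=d\ge\delta.
\]

\smallskip
\noindent\emph{Case 2: $g_i\ge1$ for some $i\in[d]$.}
A detour has only two edges, so $\sigma^+(S_i)\le1$. Let $P$ be the interior of $S_i$. Then $C_i$ and $P$ partition $V(G)$, and $|P|\le n/2$ because $P$ contains no neighbour of $w$.

We claim that some cycle $C^*$ on at least $n-1$ vertices has $\sigma^+(C^*)\ge\sigma^+(C_i)$. If $|P|\le1$, take $C^*:=C_i$. Otherwise $P$ has $|P|-1\ge1$ edges, and all but at most one of them point the same way. Traversing $P$ in its better direction, we have $\sigma^+(P)\ge\max\{1,|P|-2\}$. Now Lemma~\ref{lem:exchange}, applied to $C_i$ and $P$, provides $C^*$.

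Thus $\sigma^+(C^*)\ge\sigma^+(C)+1$. By the choice of $C$, the cycle $C^*$ cannot have exactly $n-1$ vertices. Hence it is a Hamilton cycle, and $\sigma^+(C^*)\ge\delta$ by~\eqref{eqn:start}.
\end{proof}

\section{Concluding remarks}

The proof can be run as a local search, starting from any cycle $C$ on $n-1$ vertices that satisfies~\eqref{eqn:start}. If Case~2 returns a cycle $C^*$ on $n-1$ vertices, replace $C$ by $C^*$ and repeat. Each repetition increases $\sigma^+(C)$, so there are fewer than $n$ of them. Since the usual proof of Dirac's theorem is also algorithmic, the cycle in Theorem~\ref{thm:main} can be found in polynomial time.

Freschi and Lo~\cite{FL} asked for an Ore-type version of Theorem~\ref{thm:main}. Ai et al.~\cite{AGGLSYZ} conjectured that if the least degree sum of two non-adjacent vertices is $t\ge n$, then some Hamilton cycle $C$ has $\sigma_{\max}(C)\ge t/2$. Chang, Cheng, Wang, Wei and Yan~\cite{CCWWY} proved this up to an error of $o(n)$. Our argument does not settle the exact conjecture. The identity~\eqref{eqn:sum} remains valid under an Ore-type condition, but the vertex $w$ and the ends of the path in Lemma~\ref{lem:exchange} may then have small degree.

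\end{document}
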